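\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ev}[1]{\left\langle #1\right\rangle}
\newcommand{\wts}{(\boldsymbol\alpha,\boldsymbol\beta,\boldsymbol\gamma)}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{A Birkhoff--Lewis theorem for the Penrose polynomial}
\author{Claude}
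\date{Autonomous unpublished manuscript}

\begin{abstract}
Birkhoff and Lewis proved that the chromatic polynomial of a loopless planar graph is positive at every real $q\geq 5$. We prove a theorem of this kind for the Penrose polynomial: there is an absolute constant $\la_0$ such that the Penrose polynomial of a bridgeless plane graph has no real zero with $|\la|\geq\la_0$. Underlying this is a positivity theorem for the transition polynomial of a plane graph, valid on a cone of weights that cannot be enlarged. We also show that the sphere is the only surface on which the real zeros of Penrose polynomials are bounded.
\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

The Penrose polynomial $P(G;\la)$ has its origin in \cite{Pen71}, and much of the interest in it comes from the Four Colour Theorem. For a connected cubic plane graph $G$, Penrose showed that
\begin{equation}\label{e.tait}
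\#\{\text{edge $3$-colourings of }G\}=P(G;3)=(-1/4)^{v(G)/2}P(G;-2).
\end{equation}
Write $f(G)$ for the number of faces. The Four Colour Theorem then says that, for bridgeless such $G$, the quotient $P(G;\la)/\la^{f(G)}$ is positive at $\la=3$, or equivalently at $\la=-2$. This makes it natural to ask for which real $\la$ the quotient is always positive.

For the chromatic polynomial $\chi$, the basic answer to the corresponding question is the theorem of Birkhoff and Lewis \cite{BL46} that $\chi(H;q)>0$ for every loopless planar graph $H$ and every real $q\geq5$. Woodall \cite{Woo97} and Thomassen \cite{Tho97} obtained such a bound for every proper minor-closed class. See \cite{Jac03} for a survey.

Much less is known about the Penrose polynomial. If $G$ is plane and $k$ is a positive integer, then Jaeger \cite{Ja90} showed that $P(G;k)$ counts certain colourings of the medial graph, and Aigner \cite{Ai97} showed that $P(G;k)\geq\chi(G^*;k)$. Ellis-Monaghan and Moffatt \cite{EMM13} extended the polynomial to all embedded graphs, and explained Aigner's inequality by proving that, for plane $G$,
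\begin{equation}\label{e.sum}
P(G;\la)=\sum_{A\subseteq E(G)}\chi\big((G^{\tau(A)})^*;\la\big),
\end{equation}
where $G^{\tau(A)}$ is obtained by giving the edges in $A$ a half-twist. The graphs on the right need not be planar, so the Birkhoff--Lewis theorem does not decide the sign of this sum between the integers. On the negative axis, the sign is known for Eulerian plane graphs, whose Penrose coefficients alternate \cite{Ai97}. We know of no earlier bound, in either direction, on the real zeros for all plane graphs. Our main result supplies both.

\begin{theorem}\label{t.main}
There is a constant $\la_0$ such that, for every connected bridgeless plane graph $G$ and every real $\la$ with $|\la|\geq\la_0$,
\[
P(G;\la)/\la^{f(G)}\geq 2^{-f(G)}.
\]
\end{theorem}

The same proof applies to the transition polynomial $Q$, in which each edge carries weights for a white split, a black split and a crossing.

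\begin{theorem}\label{t.trans}
Let $G$ be a connected plane graph and let $\la$ be real with $|\la|\geq\la_0$. If the real weights $\wts$ satisfy
\begin{equation}\label{e.cone}
\alpha_e\geq|\gamma_e|\quad\text{and}\quad\alpha_e+\gamma_e+\la\beta_e\geq0\qquad\text{for every edge }e,
\end{equation}
then $Q(G;\wts,\la)/\la^{f(G)}\geq0$. No further triple of weights can be added to those allowed by \eqref{e.cone}.
\end{theorem}

The triple $(1,0,-1)$ gives the Penrose polynomial, and $(1,-1/\la,0)$ gives a multiple of $\chi(G^*;\la^2)$. Thus one statement covers both polynomials. The restrictions to the plane and to real $\la$ are necessary.

\begin{theorem}\label{t.surf}
Let $\Sigma$ be a closed connected surface. The real zeros of the non-zero Penrose polynomials of graphs cellularly embedded in $\Sigma$ form a bounded set if and only if $\Sigma$ is the sphere. On the sphere, the complex zeros are unbounded.
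\end{theorem}

Our value of $\la_0$ is enormous. In particular, we do not reach the points $3$ and $-2$ in \eqref{e.tait}, and we obtain no new proof of the Four Colour Theorem.

The argument of Birkhoff and Lewis removes a vertex of degree at most five by deletion and contraction. For the Penrose polynomial, the deletion-contraction relations of \cite{EMM13} leave the class of plane graphs, and Baldridge and McCarty \cite{BM26} have recently asked whether quadrilaterals and pentagons satisfy any reduction valid for all values of the variable. We instead remove a bounded set of faces at once. The set is chosen so that every non-planar term it leaves behind is small. These terms are carried through the induction, and the main point is to show that they stay small.

The paper is organized as follows. Section~\ref{s.def} collects definitions and two known results. In Section~\ref{s.alg} we rewrite the transition polynomial in an algebra of bilinear forms. Section~\ref{s.sys} introduces the objects on which we induct and finds the set to be removed. Section~\ref{s.pos} carries out the induction and proves Theorems~\ref{t.main} and~\ref{t.trans}. We turn to other surfaces in Section~\ref{s.surf}.

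\section{Preliminary definitions}\label{s.def}

\subsection{Medial graphs and their states}
Graphs are finite and may have loops and parallel edges. We follow the terminology of \cite{EMM13}. The \emph{medial graph} $G_m$ of a cellularly embedded graph $G$ has a vertex $v_e$ of degree four on each edge $e$, and its edges run through the corners of $G$. An isolated vertex of $G$ contributes a closed curve.

There are three ways to pair the half-edges at $v_e$. In the \emph{white split} the two arcs run along the sides of $e$, in the \emph{black split} they cut across $e$, and the third pairing is the \emph{crossing}. A \emph{state} $\xi$ chooses a pairing at each $v_e$, and so consists of some number $c(\xi)$ of closed curves.

\begin{definition}[\cite{Ja90,EMM12,EMM13}]
Give the white split, black split and crossing at $v_e$ the weights $\alpha_e$, $\beta_e$ and $\gamma_e$, and let $\omega(\xi)$ be the product of the weights used by $\xi$. The \emph{transition polynomial} is
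\[
Q(G;\wts,\la)=\sum_\xi\omega(\xi)\la^{c(\xi)}.
\]
The \emph{Penrose polynomial} $P(G;\la)$ is the case in which every triple is $(1,0,-1)$.
\end{definition}

A white split at $v_e$ produces the medial graph of $G/e$, and a black split produces that of $G-e$. Here loops are contracted in the ribbon graph sense, as in \cite{EMM13}. If $G$ has a bridge, then $P(G;\la)=0$.

\subsection{Two results on plane graphs}
The \emph{Laplacian form} of a graph $Y$ is the symmetric bilinear form
\[
(x,y)\mapsto\sum_{uv\in E(Y)}(x_u+x_v)(y_u+y_v)\qquad\text{on }\F^{V(Y)}.
\]
The following classical theorem can be found in \cite{RR78} and \cite[Chapter~17]{GR01}. It is usually stated for connected graphs, and extends by summing over components.

\begin{theorem}\label{t.lap}
If $Y$ is a plane graph, then the number of curves in the all-crossing state of $Y_m$ equals the nullity of the Laplacian form of $Y$.
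\end{theorem}

We also use a standard consequence of the planar separator theorem.

\begin{theorem}[Lipton and Tarjan \cite{LT80}]\label{t.LT}
There is a positive integer $M$ such that every planar graph on $n$ vertices has a set of at most $n/10$ vertices whose deletion leaves components with at most $M$ vertices each.
\end{theorem}

\section{An algebra of bilinear forms}\label{s.alg}

Expressions for the Penrose polynomial through ranks over $\F$ appear in \cite{Ja90,Ai97,AM00}. We need a version in which vertices can be summed out one at a time. Throughout this section $\la$ is a non-zero real number.

\subsection{Terms and their values}
For a finite set $V$, let $e_v$ $(v\in V)$ be the standard basis of $\F^V$ and let $\one$ be the all-ones vector. If $U\subseteq V$, we regard $\F^U$ as a subspace of $\F^V$.

\begin{definition}
A \emph{term} on $V$ is a pair $s=(L,\phi)$, where $L$ is a subspace of $\F^V$ containing $\one$, and $\phi$ is a symmetric bilinear form on $L$ with $\phi(\one,\cdot)=0$. Its \emph{value} is
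\[
\ev{s}=\la^{-2\codim L-\rank\phi}.
\]
The product of $(L,\phi)$ and $(L',\phi')$ is the restriction of $\phi+\phi'$ to $L\cap L'$. We let $\cA(V)$ be the commutative real algebra with the terms as a basis, and extend $\ev{\cdot}$ linearly.
\end{definition}

The identity of $\cA(V)$ is $(\F^V,0)$. For $u,v\in V$ put
\[
b_{uv}=(\{x:x_u=x_v\},\,0),\qquad c_{uv}=\big(\F^V,\,(x_u+x_v)(y_u+y_v)\big).
\]
Then $b_{uu}=c_{uu}=1$, and
\begin{equation}\label{e.rel}
b_{uv}^2=b_{uv},\qquad c_{uv}^2=1,\qquad b_{uv}c_{uv}=b_{uv},\qquad b_{uv}c_{wu}=b_{uv}c_{wv}.
\end{equation}

The following picture motivates these definitions, although we will not use it. If $\la=2^k$, give each $v$ an independent uniform vector $z_v$ in a hyperbolic quadratic space $(\F^{2k},q)$. Then $b_{uv}$ is the indicator of $z_u=z_v$, the term $c_{uv}$ is $(-1)^{q(z_u+z_v)}$, and $\ev{\cdot}$ is expectation. For general real $\la$ we have no such probability space.

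\begin{proposition}\label{p.Q}
Let $G$ be a connected plane graph with dual $H$, and identify their edge sets. Then
\[
Q(G;\wts,\la)=\la^{f(G)}\Big\langle\prod_{e=uv\in E(H)}(\alpha_e+\gamma_ec_{uv}+\la\beta_eb_{uv})\Big\rangle .
\]
\end{proposition}

\begin{proof}
Consider a state $\xi$ with black splits at the edges in $B$ and crossings at those in $X$. In terms of $H$, a white split deletes an edge and a black split contracts it. Delete the white edges, and contract a maximal forest $F\subseteq B$. The vertex space of the result is $L=\{x:x_u=x_v\text{ for }uv\in B\}$, which has codimension $|F|$. Let $r$ be the rank on $L$ of the Laplacian form of $X$.

The edges of $B\setminus F$ are now loops. A black split at a loop removes it and cuts its vertex in two, separating the inside of the loop from the outside. This adds a vertex and does not change the rank of the Laplacian form. Theorem~\ref{t.lap} therefore gives
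\[
c(\xi)=(|V(H)|-|F|-r)+(|B|-|F|).
\]
Hence $\la^{c(\xi)}=\la^{f(G)+|B|}\ev{\prod_{uv\in B}b_{uv}\prod_{uv\in X}c_{uv}}$, and we sum over $\xi$.
\end{proof}

\subsection{Supports and identifications}
A vertex $v$ is \emph{idle} for $s=(L,\phi)$ if $e_v\in L$ and $\phi(e_v,\cdot)=0$. The other vertices form the \emph{support}, $\supp s$. Terms on $U\subseteq V$ correspond to terms on $V$ with support in $U$, and this correspondence preserves products and values. We thus regard $\cA(U)$ as a subalgebra of $\cA(V)$.

Let $d(s)$ be the dimension of the projection of $L$ to the coordinates in $\supp s$. Put $\iota(s)=1$ if $\phi\neq0$, and $\iota(s)=0$ otherwise. The support of a product lies in the union of the supports, and it follows that
\begin{equation}\label{e.sub}
d(st)\leq d(s)+d(t).
\end{equation}
Also $d(b_{uv})\leq1$ and $d(c_{uv})\leq2$.

For $u\neq v$, let $V/uv$ be obtained by identifying $u$ and $v$, so that $\F^{V/uv}=\{x:x_u=x_v\}$. Restricting terms to this subspace gives an algebra homomorphism $s\mapsto s/uv$, and
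\begin{equation}\label{e.merge}
\ev{b_{uv}s}=\la^{-2}\ev{s/uv}.
\end{equation}
The support of $s/uv$ lies in the image of $\supp s$. Moreover $d(s/uv)\leq d(s)$ and $\iota(s/uv)\leq\iota(s)$.

\subsection{Eliminating vertices}
The next lemma is a formal version of the familiar evaluation of quadratic Gauss sums over $\F$, as used for the affine functions of \cite{CLX14}.

\begin{lemma}\label{l.elim}
Let $s=(L,\phi)$ be a term on $V$ and let $I\subseteq V$. There are an integer $g\geq0$ and a term $s'$ on $V\setminus I$ such that
\[
\ev{st}=\la^{-g}\ev{s't}\qquad\text{for all }t\in\cA(V\setminus I),
\]
with $\supp s'\subseteq\supp s\setminus I$ and $d(s')\leq d(s)$. We have $g=0$ if and only if $\F^I\subseteq L$ and $\phi$ vanishes on $\F^I\times\F^I$. In that case $s'$ is the restriction of $\phi$ to
\begin{equation}\label{e.Lprime}
L'=\{x\in L\cap\F^{V\setminus I}:\phi(x,e_v)=0\text{ for all }v\in I\}.
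\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $I=\{v\}$, and let $\pi$ delete the coordinate $v$. It is enough to consider a term $t=(K,\psi)$ on $V\setminus\{v\}$. The space of $st$ is $\widehat L=\{x\in L:\pi x\in K\}$. There are three cases.
\begin{enumerate}
\item If $e_v\notin L$, then $\pi$ is injective on $L$, and we define $s'$ by transporting $\phi$ to $\pi L$. The forms of $st$ and $s't$ are isometric, and the codimensions of their spaces differ by one. So $g=2$.
\item If $e_v\in L$ and $\phi(e_v,e_v)=1$, then $\pi$ maps the orthogonal complement of $e_v$ isomorphically onto $\pi L$, and we define $s'$ by transporting $\phi$ from this complement. The vector $e_v$ spans an orthogonal summand of rank one in $\widehat L$. So $g=1$.
\item If $e_v\in L$ and $\phi(e_v,e_v)=0$, define $s'$ by \eqref{e.Lprime}. If $\phi(\cdot,e_v)$ vanishes on $\widehat L$, then $st$ and $s't$ have the same rank and codimension. Otherwise $e_v$ is isotropic but not in the radical of $st$, and passing to $s't$ lowers the rank by two and raises the codimension by one. Either way $g=0$.
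\end{enumerate}
In each case $s'$ is a term, idle vertices remain idle, and the space of $s'$ lies in $\pi L$. This gives the claims about the support and $d$.

In general we eliminate the vertices of $I$ one at a time. Then $g=0$ exactly when every step is of the third kind. By induction on $|I|$, this is the stated condition, and $s'$ is given by \eqref{e.Lprime}.
\end{proof}

\begin{example}\label{ex.star}
Let $v,u_1,\dots,u_k$ be distinct, and eliminate $v$ from $c_{vu_1}\cdots c_{vu_k}$. If $k$ is odd, we gain a factor $\la^{-1}$. If $k=2$, then $g=0$ and we obtain $b_{u_1u_2}$. If $k=4$, then again $g=0$, but the resulting term imposes $x_{u_1}+x_{u_2}+x_{u_3}+x_{u_4}=0$. This is neither small nor an identification of vertices, and it is the situation that we must avoid.
\end{example}

\section{Planar systems}\label{s.sys}

\subsection{The definition}
With $M$ as in Theorem~\ref{t.LT}, fix
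\[
m=540M,\qquad a=m+1,\qquad\kappa=m+a(2m+1)+1,\qquad\eps=2^{-m-1},\qquad\la_0=\eps^{-2\kappa}.
\]
In this section and the next, $\la$ is real and $|\la|\geq\la_0$. For a term $s$ and a set $T\supseteq\supp s$, put
\[
\mu(T,s)=\kappa+|T|+a\big(d(s)+\iota(s)\big).
\]

\begin{definition}
A \emph{patch} on $V$ is a quadruple $h=(T_h,N_h,s_h,\delta_h)$. Here $T_h\subseteq V$, the set $N_h$ consists of pairs of distinct vertices of $T_h$, called \emph{background edges}, $s_h$ is a term with support in $T_h$, and $\delta_h$ is a real number with $|\delta_h|\leq\eps^{\mu(T_h,s_h)}$. The \emph{factor} of $h$ is
\[
(1+\delta_hs_h)\prod_{uv\in N_h}(1-b_{uv}).
\]
A \emph{system} $\cS$ on $V$ consists of finitely many patches and finitely many edges on $V$. An edge $uv$ is of one of three kinds:
\begin{enumerate}
\item a \emph{signed edge}, with a sign $\sigma=\pm1$ and factor $1+\sigma c_{uv}$;
\item an \emph{inequality edge}, with factor $1-b_{uv}$;
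\item an \emph{equality edge}, with factor $b_{uv}$.
\end{enumerate}
The \emph{weight} $w(\cS)$ is the product of all the factors.
\end{definition}

A patch can be drawn in two ways, according to whether or not we are using its term $s_h$.

\begin{definition}
For a set $\cP$ of patches of $\cS$, form a graph $\Gamma(\cS,\cP)$ from $V$ and the edges of $\cS$ as follows. For each $h\in\cP$, add a new vertex, the \emph{centre} of $h$, adjacent to all of $T_h$. For each patch $h\notin\cP$, add the edges $N_h$. We call $\cS$ \emph{planar} if $\Gamma(\cS,\cP)$ is planar for every $\cP$.
\end{definition}

A system is \emph{reduced} if it has no loops or equality edges, each pair of vertices is joined by at most one signed edge and at most one inequality edge, and $|T_h|\geq3$ for every patch.

\begin{lemma}\label{l.red}
If $\cS$ is a planar system on $n$ vertices, then $\ev{w(\cS)}$ is a non-negative linear combination of numbers $\ev{w(\cS')}$, where the $\cS'$ are reduced planar systems on at most $n$ vertices.
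\end{lemma}

\begin{proof}
Contract any non-loop equality edge using \eqref{e.merge}. This does not increase $\mu$ for any patch, and it replaces each $\Gamma(\cS,\cP)$ by a minor. If a background edge becomes a loop, the weight is zero. Any other loop has factor $0$, $1$ or $2$ and can be removed. By \eqref{e.rel}, parallel signed edges give zero or twice a single edge, and parallel inequality edges give a single edge.

If $|T_h|\leq1$, then $s_h=1$ and the factor of $h$ is a positive constant. If $T_h=\{u,v\}$, then $s_h$ is one of $1$, $b_{uv}$ and $c_{uv}$. Since
\[
1+\delta_hs_h=(1-|\delta_h|)+|\delta_h|(1\pm s_h),
\]
the factor of $h$ is a non-negative combination of products of edge factors on $uv$. Planarity is preserved, because the edge $uv$ can be drawn through the centre of $h$.

Each step lexicographically lowers the triple (number of vertices, number of patches, number of edges), so the process ends.
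\end{proof}

\subsection{Finding a set to eliminate}
The \emph{load} of a vertex $v$ is the number of edges at $v$, plus the number of background edges at $v$ (counted separately for each patch), plus the number of patches with $v\in T_h$. Given $S\subseteq V$ and $v\in S$, let $O(v)$ be the set of vertices outside $S$ that are joined to $v$ by a signed edge.

\begin{lemma}\label{l.S}
A reduced planar system on $V\neq\emptyset$ has a non-empty set $S\subseteq V$ such that:
\begin{enumerate}
\item the loads of the vertices of $S$ sum to at most $m$;
\item $|O(v)|\leq3$ for each $v\in S$;
\item if $h$ is a patch and $v\in S\cap\supp s_h$, then
\[
|O(v)\setminus\supp s_h|\leq3-\min\{2,|\supp s_h\setminus S|\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n=|V|$, and let $p$ be the number of patches. The centres and their edges form a simple planar bipartite graph, so $3p\leq\sum_h|T_h|\leq2(n+p)$. Hence $\sum_h|T_h|\leq6n$. The system has at most $6n$ edges. Each $N_h$ is planar, so there are at most $18n$ background edges. The total load is therefore at most $54n$, and at most $n/10$ vertices have load greater than $540$.

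Draw in the plane the signed edges, together with the stars joining each centre to $\supp s_h$. Thicken each star to a disc meeting the rest of the drawing only in $\supp s_h$. This orders $\supp s_h$ cyclically. Let $Y$ be the planar graph on $V$ formed by the signed edges and the edges joining cyclically consecutive vertices of each support. Let $K_0$ consist of the vertices of load greater than $540$ and a set given by Theorem~\ref{t.LT} for $Y$. Then $|K_0|\leq n/5$.

For $K\subseteq V$ and $v\notin K$, define $D_K(v)\subseteq K$ as follows. It contains the vertices of $K$ joined to $v$ by signed edges. For each patch with $v\in\supp s_h$, it also contains the first vertex of $K$, if there is one, reached from $v$ in each direction around $\supp s_h$.

Start with $K=K_0$. While some $v\notin K$ has $|D_K(v)|\geq4$, join $v$ by one edge to each vertex of $D_K(v)$, and add $v$ to $K$. Each new edge follows a signed edge or is a chord of a disc. A new chord cuts off an arc with no vertex of $K$ in its interior, so it crosses no earlier chord. We thus build a simple planar graph on $K$ with at least $4(|K|-|K_0|)$ edges. It follows that $|K|\leq4|K_0|<n$ when the process stops.

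Let $S$ be the vertex set of a component of $Y-K$. It has at most $M$ vertices, each of load at most $540$, which gives (1). For $v\in S$ we have $O(v)\subseteq D_K(v)$ and $|D_K(v)|\leq3$, which gives (2). Finally, suppose $v\in S\cap\supp s_h$. The first vertex outside $S$ in each direction around $\supp s_h$ lies in $K$, and so in $D_K(v)$. These vertices number $\min\{2,|\supp s_h\setminus S|\}$, which gives (3).
\end{proof}

\section{Positivity for plane graphs}\label{s.pos}

\subsection{Clusters}
Fix a reduced planar system $\cS$ on $V\neq\emptyset$ and a set $S$ as in Lemma~\ref{l.S}. An \emph{item} is one of the following, and carries the indicated scalar multiple of a term:
\begin{enumerate}
\item a signed edge $uv$ meeting $S$, carrying $\sigma c_{uv}$;
\item an inequality edge or background edge $uv$ meeting $S$, carrying $-b_{uv}$;
\item a patch $h$ for which $T_h$ meets $S$, carrying $\delta_hs_h$.
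\end{enumerate}
Background edges of different patches are different items. There are at most $m$ items. If $y_i$ denotes the element carried by item $i$, then
\begin{equation}\label{e.items}
w(\cS)=R\prod_i(1+y_i).
\end{equation}
Here $R\in\cA(V\setminus S)$ is the product of the factors of the edges and background edges that avoid $S$, and of the elements $1+\delta_hs_h$ for the patches with $T_h\cap S=\emptyset$.

Two items are \emph{linked} if the supports of their terms share a vertex of $S$, or if one is a patch and the other is one of its background edges. A \emph{cluster} is a non-empty set of items that is connected under linking. Two clusters are \emph{compatible} if they are disjoint and there is no link between them. Every set of items is uniquely a union of pairwise compatible clusters.

For a cluster $C$, let $S(C)$ be the set of vertices of $S$ in the supports of its terms. Apply Lemma~\ref{l.elim} to the product of these terms, with $I=S(C)$, to obtain an exponent $g(C)$ and a term $s_C$. Let $a_C$ be $\la^{-g(C)}$ times the product of the scalars carried by the items in $C$. Let $T_C$ consist of the vertices outside $S$ that lie in $T_h$ for a patch $h\in C$, or are ends of edges or background edges in $C$, or lie in $O(v)$ for some $v\in S(C)$. Then $\supp s_C\subseteq T_C$.

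Call $C$ \emph{simple} if it consists of two signed edges $vx$ and $vy$, with $v\in S$ and $x,y\in O(v)$. In that case $a_Cs_C=\sigma_{vx}\sigma_{vy}b_{xy}$, by Example~\ref{ex.star}. The next lemma says that every other cluster is small enough to become a patch, with a factor $\eps$ to spare.

\begin{lemma}\label{l.small}
If $C$ is a non-simple cluster, then $|a_C|\leq\eps^{\mu(T_C,s_C)+1}$.
\end{lemma}

\begin{proof}
Suppose $C$ contains $j$ patches, and let $\nu$ be the sum of their values $\mu(T_h,s_h)$. Then $|a_C|\leq|\la|^{-g(C)}\eps^{\nu}$. At most $m$ vertices of $T_C$ lie in none of these patches. By \eqref{e.sub} and Lemma~\ref{l.elim}, $d(s_C)\leq2m+\sum_{h\in C}d(s_h)$. Hence
\[
\mu(T_C,s_C)\leq\kappa+(\nu-j\kappa)+m+a(2m+1)=\nu+(2-j)\kappa-1 .
\]
This proves the lemma if $j\geq2$. It also proves it if $g(C)\geq1$, since $|\la|^{-1}\leq\eps^{2\kappa}$.

Suppose then that $g(C)=0$ and $j\leq1$. Let $(L,\phi)$ be the product of the terms in $C$, and put $I=S(C)$. By Lemma~\ref{l.elim}, $\F^I\subseteq L$ and $\phi$ vanishes on $\F^I\times\F^I$. In particular, $C$ contains no inequality edges or background edges.

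If $j=0$, a signed edge $uv\in C$ with both ends in $S$ would give $\phi(e_u,e_v)=1$. So $C$ consists of edges from a single $v\in S$ to $O(v)$. Their number is even, because $\phi(e_v,e_v)=0$, and is at most three. Thus $C$ is simple, contrary to assumption.

So $C$ contains exactly one patch $h$, and it suffices to prove
\begin{equation}\label{e.drop}
\mu(T_C,s_C)\leq\mu(T_h,s_h)-1 .
\end{equation}
Write $s_h=(L,\phi_h)$; the space is $L$ because all other items of $C$ are signed edges. We claim that $I=S\cap\supp s_h$. Otherwise take $u\in I\setminus\supp s_h$. Since $C$ is connected and contains $h$, some signed edge of $C$ joins $u$ to another vertex $v\in I$. Then $\phi(e_u,e_v)=1$, a contradiction.

If $I=\emptyset$, then $C=\{h\}$, $s_C=s_h$ and $T_C=T_h\setminus S\subsetneq T_h$, so \eqref{e.drop} holds. Assume $I\neq\emptyset$. The vertices of $I$ are not idle for $s_h$, although $\F^I\subseteq L$, so $\iota(s_h)=1$. Since $|T_C|\leq|T_h|+m$ and $a=m+1$, it is enough to show that
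\begin{equation}\label{e.drop2}
d(s_C)+\iota(s_C)\leq d(s_h).
\end{equation}
Put $U=\supp s_h\setminus S$. By \eqref{e.Lprime}, the space $L'$ of $s_C$ consists of the $x\in L\cap\F^{V\setminus I}$ that satisfy
\begin{equation}\label{e.ell}
\phi_h(x,e_v)+\sum_{z\in O(v),\ vz\in C}x_z=0\qquad\text{for all }v\in I .
\end{equation}
The first summand depends only on the coordinates of $x$ in $U$.

Suppose that $|U|\geq2$. By Lemma~\ref{l.S}(3), each equation \eqref{e.ell} involves at most one coordinate outside $U$. Every vertex of $\supp s_C\setminus U$ occurs in one of these equations. So, for $x\in L'$, the coordinates in $U$ determine all those in $\supp s_C$. The projection of $L$ to $U$ has dimension $d(s_h)-|I|$, because $\F^I\subseteq L$. Hence $d(s_C)\leq d(s_h)-1$, and \eqref{e.drop2} follows.

Finally, suppose that $|U|\leq1$. Then $L$ contains $\one$ and all but at most one of the $e_v$. So $L=\F^V$ and $d(s_h)\geq|I|$. By Lemma~\ref{l.S}(3), each equation \eqref{e.ell} involves at most three coordinates. It is satisfied by the all-ones vector on $V\setminus I$, so it is either trivial or equates two coordinates. Thus $L'$ is the space of vectors that are constant on the classes of a partition, and at most $|I|$ of these classes have more than one element.

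The restriction of $\phi$ to $\F^{V\setminus I}$ is diagonal, since $|U|\leq1$ and every edge in $C$ has an end in $I$. The form of $s_C$ is therefore diagonal in the basis of class indicators. It has the all-ones vector in its radical, so it is zero. Consequently $\iota(s_C)=0$ and $d(s_C)\leq|I|\leq d(s_h)$, which is \eqref{e.drop2}.
\end{proof}

\subsection{The induction}
Call a system \emph{consistent} if it has no patches, loops or equality edges, and no pair of vertices is joined by signed edges of both signs.

\begin{theorem}\label{t.sys}
Every planar system $\cS$ on $V$ satisfies $\ev{w(\cS)}\geq0$. If $\cS$ is also consistent, then $\ev{w(\cS)}\geq2^{-|V|}$.
\end{theorem}

\begin{proof}
We use induction on $|V|$, the case $V=\emptyset$ being clear. By Lemma~\ref{l.red} we may assume that $\cS$ is reduced. This also holds for the second statement, since reducing a consistent system only merges parallel edges, which divides its weight by a power of two. Take $S$ as in Lemma~\ref{l.S}.

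\smallskip
\emph{Step 1: the expansion.} For $v\in S$ put
\[
X_v=\prod_{\sigma_{vx}\neq\sigma_{vy}}(1-b_{xy}),\qquad Y_v=X_v+\sum_{\sigma_{vx}=\sigma_{vy}}X_vb_{xy},
\]
where $\{x,y\}$ ranges over pairs of distinct vertices of $O(v)$. By \eqref{e.rel} we have $b_{xy}(1+c_{vx})(1-c_{vy})=0$. Therefore $w(\cS)=w(\cS)\prod_{v\in S}X_v$.

Now expand \eqref{e.items} as a sum over families of pairwise compatible clusters. The sets $S(C)$ in such a family are disjoint, so we may apply Lemma~\ref{l.elim} to its clusters one after another. Group the families according to their set $\cW$ of non-simple clusters, and write $S(\cW)=\bigcup_{C\in\cW}S(C)$. Independently at each $v\in S\setminus S(\cW)$, there is either no simple cluster or exactly one. Together with $X_v$, these choices contribute
\[
X_v\Big(1+\sum_{\{x,y\}}\sigma_{vx}\sigma_{vy}b_{xy}\Big)=Y_v .
\]
We obtain
\begin{equation}\label{e.exp}
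\ev{w(\cS)}=\sum_{\cW}\Big\langle Z_\cW\prod_{C\in\cW}a_Cs_C\Big\rangle,\qquad Z_\cW=R\prod_{v\in S(\cW)}X_v\prod_{v\in S\setminus S(\cW)}Y_v .
\end{equation}
The sum is over families of pairwise compatible non-simple clusters, including the empty family, and there are at most $2^m$ of these. By a \emph{summand} of $Z_\cW$ we mean a product obtained by choosing one of the displayed summands from each $Y_v$.

\smallskip
\emph{Step 2: the new systems are planar.} Let $Z$ be a summand of $Z_\cW$, and for $C\in\cW$ let $|\delta_C|\leq\eps^{\mu(T_C,s_C)}$. We claim that
\[
Z\prod_{C\in\cW}(1+\delta_Cs_C)
\]
is the weight of a planar system $\cS'$ on $V\setminus S$.

Retain the edges and patches of $\cS$ that avoid $S$. For each $C\in\cW$, create a patch $(T_C,N_C,s_C,\delta_C)$. Its background edges are the pairs occurring in $X_v$ for $v\in S(C)$, and those background edges of the patches in $C$ that avoid $S$. If a patch meets $S$ but lies in no cluster of $\cW$, turn those of its background edges that avoid $S$ into inequality edges. For $v\in S\setminus S(\cW)$, represent the chosen summand of $Y_v$ by inequality and equality edges on $O(v)$. This system has the required weight.

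Let $\cP'$ be a set of patches of $\cS'$, and call $C\in\cW$ \emph{active} if its patch is in $\cP'$. Let $\cP$ consist of the retained patches in $\cP'$ and the patches belonging to active clusters. Start from the planar graph $\Gamma(\cS,\cP)$.

For an active cluster $C$, the set $S(C)$ and the centres of the patches in $C$ induce a connected subgraph whose neighbourhood contains $T_C$. Indeed, every edge or background edge in $C$ is present in $\Gamma(\cS,\cP)$, except for the background edges of patches in $\cP$. Those patches belong to $C$, by compatibility, and their centres are adjacent to both ends of each such edge. These subgraphs are disjoint, and we contract each to form the centre of the new patch.

At every remaining vertex $v\in S$, delete all edges except the signed edges to $O(v)$. Since $|O(v)|\leq3$, we can replace $v$ by the complete graph on $O(v)$ and keep the graph planar. Up to parallel edges, the result contains $\Gamma(\cS',\cP')$. This proves the claim.

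\smallskip
\emph{Step 3: the estimate.} Take every $\delta_C=0$. By induction, each summand of each $Z_\cW$ has non-negative value. The summands of $Z_\cW$ occur among those of $Z_\emptyset$, so
\begin{equation}\label{e.mono}
0\leq\ev{Z_\cW}\leq\ev{Z_\emptyset}.
\end{equation}
Now let $\cW=\{C_1,\dots,C_k\}$ with $k\geq1$. Put $\delta_{C_1}=\theta_1a_{C_1}/\eps$, and $\delta_{C_i}=\theta_ia_{C_i}$ for $i\geq2$, where each $\theta_i=\pm1$. Lemma~\ref{l.small} shows that these values are allowed in Step~2. By induction,
\[
\Big\langle Z_\cW\prod_{i=1}^k(1+\delta_{C_i}s_{C_i})\Big\rangle\geq0 .
\]
Average this over the sign vectors with $\theta_1\cdots\theta_k=-1$. Only the empty product and the full product survive, and we find that
\[
\Big\langle Z_\cW\prod_{C\in\cW}a_Cs_C\Big\rangle\leq\eps\ev{Z_\cW}.
\]
Averaging instead over those with $\theta_1\cdots\theta_k=1$ bounds the same quantity below by $-\eps\ev{Z_\cW}$. With \eqref{e.exp} and \eqref{e.mono}, this gives
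\[
\ev{w(\cS)}\geq(1-2^m\eps)\ev{Z_\emptyset}=\tfrac12\ev{Z_\emptyset}\geq0 .
\]

If $\cS$ is consistent, then the summand $R\prod_{v\in S}X_v$ of $Z_\emptyset$ is the weight of a consistent planar system on fewer vertices. Hence $\ev{w(\cS)}\geq\frac12\cdot2^{-|V|+1}$, which completes the induction.
\end{proof}

\subsection{The Penrose and transition polynomials}
The first two theorems of the introduction now follow quickly.

\begin{proof}[Proof of Theorem~\ref{t.main}]
Since $G$ is bridgeless, $G^*$ is loopless. Giving each of its edges the sign $-1$ produces a consistent planar system on $f(G)$ vertices. By Proposition~\ref{p.Q}, the value of its weight is $P(G;\la)/\la^{f(G)}$. Apply Theorem~\ref{t.sys}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.trans}]
For an edge $uv$ of $G^*$, write $b=b_{uv}$ and $c=c_{uv}$, and put
\[
p_1=\tfrac12(1-c),\qquad p_2=\tfrac12(1+c)(1-b),\qquad p_3=b .
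\]
By \eqref{e.rel},
\[
\alpha+\gamma c+\la\beta b=(\alpha-\gamma)p_1+(\alpha+\gamma)p_2+(\alpha+\gamma+\la\beta)p_3 ,
\]
and \eqref{e.cone} says precisely that the three coefficients are non-negative. The product in Proposition~\ref{p.Q} is then a non-negative combination of weights of planar systems, and Theorem~\ref{t.sys} applies.

For the last assertion, let $G$ be a plane $2$-cycle, so that $G^*$ has two parallel edges. The $p_i$ are orthogonal idempotents, with the positive values $\frac12(1-\la^{-1})$, $\frac12(1+\la^{-1})-\la^{-2}$ and $\la^{-2}$. Suppose the weights on one edge give $p_i$ a negative coefficient. Give the other edge the weights corresponding to $p_i$, which satisfy \eqref{e.cone}. Then $Q/\la^2<0$.
\end{proof}

In particular, for a connected bridgeless plane graph, the sum of chromatic polynomials in \eqref{e.sum} is positive for all real $\la\geq\la_0$.

\section{Zeros on other surfaces}\label{s.surf}

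We now show that the hypotheses of Theorem~\ref{t.main} are needed. The examples come from series-parallel replacement, a standard way of moving zeros of graph polynomials (see, for example, \cite{Sok04}).

Given an edge $e$ of an embedded graph $G$, let $G[k]$ be obtained by subdividing $e$ into $k$ edges and doubling each of them so that it bounds a face of length two. This does not change the surface.

\begin{lemma}\label{l.chain}
For $k\geq1$,
\[
P(G[k];\la)=(\la-2)^kP(G/e;\la)+\frac{(2\la-2)^k-(\la-2)^k}{\la}\,P(G-e;\la).
\]
\end{lemma}

\begin{proof}
Consider the four states of non-zero weight at a doubled edge. Two white splits act as a white split and an extra closed curve. A white split and a crossing act as a white split, and two crossings act as a black split. So the doubled edge acts as $(\la-2)\mathsf w+\mathsf b$, where $\mathsf w$ and $\mathsf b$ denote the two splits. Under series composition $\mathsf w$ is the identity and $\mathsf b^2=\la\mathsf b$. The formula follows on taking the $k$-th power.
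\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.surf}]
A plane graph with non-zero Penrose polynomial is bridgeless, so on the sphere the real zeros are bounded by Theorem~\ref{t.main}. If $G$ is a plane loop $e$, then $P(G/e;\la)=\la^2$ and $P(G-e;\la)=\la$. Thus
\[
P(G[k];\la)=(\la^2-1)(\la-2)^k+(2\la-2)^k .
\]
This is monic of degree $k+2$, and for $k\geq2$ its coefficient of $\la^k$ is at least $2^k$. It therefore has a complex zero of modulus at least $2^{k/2}/(k+2)$.

In the projective plane, let $G$ have one vertex and two twisted loops in the cyclic order $efef$. Then $P(G/e;\la)=\la(\la-1)=-P(G-e;\la)$, and so
\[
P(G[k];\la)=(\la-1)\big((\la+1)(\la-2)^k-(2\la-2)^k\big).
\]
For $k\geq2$, this is negative at $\la=2^k-1$ and positive for all large $\la$. Hence it has a real zero greater than $2^k-1$.

In the torus, let $G$ have one vertex and three non-twisted loops in the cyclic order $efgefg$. Then $P(G/e;\la)=2\la(\la-1)$ and $P(G-e;\la)=\la(\la-1)$, and so
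\[
P(G[k];-x)=(-1)^{k+1}(x+1)\big((2x+2)^k-(2x+1)(x+2)^k\big).
\]
For each fixed $k$, the last factor is negative when $x$ is large. For each fixed $x>0$, it is positive when $k$ is large. These polynomials therefore have negative real zeros of arbitrarily large modulus.

Finally, if two embedded graphs are joined by identifying a vertex of each at a corner, then their surfaces form a connected sum, and the Penrose polynomial of the join is the product of the two polynomials divided by $\la$. A twisted loop has polynomial $-\la(\la-1)$, and a pair of interlaced non-twisted loops has polynomial $\la(\la-1)$. Joining copies of these to the examples above gives unbounded real zeros on every surface other than the sphere.
\end{proof}

It remains to determine how small $\la_0$ can be. By \eqref{e.tait}, positivity of $P(G;\la)/\la^{f(G)}$ for all bridgeless plane graphs on $[3,\infty)$, or on $(-\infty,-2]$, would imply the Four Colour Theorem. We do not know whether either statement is true.

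\begin{thebibliography}{99}

\bibitem{Ai97} M.~Aigner, The Penrose polynomial of a plane graph, \emph{Math. Ann.} \textbf{307} (1997), 173--189.

\bibitem{AM00} M.~Aigner and H.~Mielke, The Penrose polynomial of binary matroids, \emph{Monatsh. Math.} \textbf{131} (2000), 1--13.

\bibitem{BM26} S.~Baldridge and B.~McCarty, New relations for the Penrose polynomial, arXiv:2606.06643.

\bibitem{BL46} G.~D. Birkhoff and D.~C. Lewis, Chromatic polynomials, \emph{Trans. Amer. Math. Soc.} \textbf{60} (1946), 355--451.

\bibitem{CLX14} J.-Y. Cai, P.~Lu and M.~Xia, The complexity of complex weighted Boolean \#CSP, \emph{J. Comput. System Sci.} \textbf{80} (2014), 217--236.

\bibitem{EMM12} J.~A. Ellis-Monaghan and I.~Moffatt, Twisted duality for embedded graphs, \emph{Trans. Amer. Math. Soc.} \textbf{364} (2012), 1529--1569.

\bibitem{EMM13} J.~A. Ellis-Monaghan and I.~Moffatt, A Penrose polynomial for embedded graphs, \emph{European J. Combin.} \textbf{34} (2013), 424--445; arXiv:1106.5279.

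\bibitem{GR01} C.~Godsil and G.~Royle, \emph{Algebraic Graph Theory}, Springer, 2001.

\bibitem{Jac03} B.~Jackson, Zeros of chromatic and flow polynomials of graphs, \emph{J. Geom.} \textbf{76} (2003), 95--109.

\bibitem{Ja90} F.~Jaeger, On transition polynomials of 4-regular graphs, in \emph{Cycles and Rays}, Kluwer, 1990, 123--150.

\bibitem{LT80} R.~J. Lipton and R.~E. Tarjan, Applications of a planar separator theorem, \emph{SIAM J. Comput.} \textbf{9} (1980), 615--627.

\bibitem{Pen71} R.~Penrose, Applications of negative dimensional tensors, in \emph{Combinatorial Mathematics and its Applications}, Academic Press, 1971, 221--244.

\bibitem{RR78} P.~Rosenstiehl and R.~C. Read, On the principal edge tripartition of a graph, \emph{Ann. Discrete Math.} \textbf{3} (1978), 195--226.

\bibitem{Sok04} A.~D. Sokal, Chromatic roots are dense in the whole complex plane, \emph{Combin. Probab. Comput.} \textbf{13} (2004), 221--261.

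\bibitem{Tho97} C.~Thomassen, The zero-free intervals for chromatic polynomials of graphs, \emph{Combin. Probab. Comput.} \textbf{6} (1997), 497--506.

\bibitem{Woo97} D.~R. Woodall, The largest real zero of the chromatic polynomial, \emph{Discrete Math.} \textbf{172} (1997), 141--153.

\end{thebibliography}

\end{document}
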